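\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title{A short proof of bounds for the least prime with a given cycle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\begin{abstract}
Let $K/k$ be a Galois extension of number fields. Cho, Lemke Oliver, and Zaman bounded the least prime of $k$ with a given Frobenius cycle type by a small power of $|\Disc(K)|$. For the group $S_n$, their exponent decays exponentially in $n$. We derive these results from one application of the maximum principle, whose only analytic inputs are the convexity bound and classical lower bounds for residues of Dedekind zeta functions. The idea is to detect primes with a linear combination of logarithmic derivatives and then clear denominators. For every class of $S_n$, this gives the exponent $e^n/\sqrt{n!}$ with no zero density estimate.
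\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the splitting field of a monic irreducible polynomial of degree $n$ over a number field $k$. The group $G=\Gal(K/k)$ permutes the roots, so the Frobenius element $\Frob_\kp$ of an unramified prime $\kp$ of $k$ has a cycle type. Every cycle type that occurs in $G$ is attained by infinitely many primes, and one would like to know how soon the first appears.

Throughout, we write
\[
D=|\Disc(K)|,\qquad d=[K:\Q]=|G|\,[k:\Q].
\]
We call a prime $\kp$ of $k$ \emph{good} if its norm $\N\kp$ is a rational prime not dividing $D$. A good prime has degree one and is unramified in $K$.

The purpose of this paper is to give a short proof of the three main theorems of Cho, Lemke Oliver, and Zaman \cite[Theorems 1.1--1.3]{CLOZ}. The first holds for all $G$. As usual, $\omega(\ell)$ counts the distinct primes dividing $\ell$.

\begin{theorem}\label{thm:cycle}
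Let $\lambda$ be the cycle type of an element of $G$, and let $\ell$ be the least common multiple of its parts. For every $\epsilon>0$, some good prime $\kp$ has Frobenius of cycle type $\lambda$ and satisfies
\[
\N\kp\ll_{n,[k:\Q],\epsilon} D^{\frac{2^{\omega(\ell)-1}}{\ell}+\epsilon}.
\]
The constant is effective when $\epsilon>2/d$. It is effective for all $\epsilon$ when $[k:\Q]$ is odd and $G$ has no linear character of order $2$.
\end{theorem}

The other two concern symmetric groups, and our proofs yield smaller exponents than those of \cite{CLOZ}.

\begin{theorem}\label{thm:Sn-class}
Let $K/k$ be Galois with group $S_n$, where $n\geq2$. Let $C$ be the conjugacy class whose nontrivial cycles have lengths $\ell_1,\dots,\ell_m$, and put
\begin{equation}\label{eqn:alpha}
\alpha=\frac12\prod_{i=1}^m\min\Big\{1,\frac{2^{\ell_i}}{\ell_i!}\Big\}
\leq 2^{m-1}\prod_{i=1}^m\frac{(\ell_i-2)2^{\ell_i-2}+1}{\ell_i!}.
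\end{equation}
For every $\epsilon>0$, some good prime $\kp$ has $\Frob_\kp\in C$ and $\N\kp\ll_{n,[k:\Q],\epsilon}D^{\alpha+\epsilon}$. The constant is effective when $\epsilon>2^m\prod_i(\ell_i-1)/d$.
\end{theorem}

The right side of \eqref{eqn:alpha} is the exponent in \cite[Theorem 1.2]{CLOZ}. The inequality holds because $(\ell-2)2^{\ell-1}+2$ equals $\ell!$ for $\ell=2,3$ and exceeds $2^\ell$ for $\ell\geq4$.

\begin{theorem}\label{thm:Sn-uniform}
Let $K/k$ be Galois with group $S_n$, where $n\geq2$. For every conjugacy class $C$, some good prime $\kp$ has $\Frob_\kp\in C$ and
\[
\N\kp\ll_{n,[k:\Q]}D^{e^n/\sqrt{n!}}.
\]
With the exponent tripled, the constant is effective.
\end{theorem}

Since $13<e^{2.6}<14$, the sequence $e^{1.3n}/\sqrt{n!}$ is largest at $n=13$, where it is less than $300$. Hence $e^n/\sqrt{n!}<300e^{-0.3n}$ for all $n$. Theorem~\ref{thm:Sn-uniform} therefore implies both the exponent $500e^{-n/4}$ of \cite[Theorem 1.3]{CLOZ} and the effective exponent $1504e^{-0.295n}$ of \cite[Theorem 6.5]{CLOZ}.

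\section{History and discussion of results}

\subsection{Linnik exponents}

Let $K/k$ be any Galois extension with group $G$, and let $C\subseteq G$ be closed under conjugation. Following \cite{CLOZ}, call $\alpha$ a \emph{Linnik exponent} if the least unramified prime with Frobenius in $C$ always has norm $\ll_{d,\epsilon}D^{\alpha+\epsilon}$. The Riemann hypothesis for $\zeta_K$ gives $\alpha=0$ \cite{LO}. By studying zeros near $s=1$, Lagarias, Montgomery, and Odlyzko \cite{LMO} obtained an absolute constant $\alpha$ unconditionally. Weiss \cite{Weiss} and Thorner and Zaman \cite{TZ17} used log-free zero density estimates to reach $\alpha\ll1/|A|$ for any abelian subgroup $A$ meeting $C$. Thorner and Zhang \cite{ThornerZhang} improved on this using nonabelian base change.

A second line of work replaces the study of zeros by bounds for character sums and Siegel's theorem. It goes back to Vinogradov and Linnik \cite{VL} and Elliott \cite{Elliott}. Pollack \cite{Pollack} applied it to splitting types in abelian fields, and Ge, Milinovich, and Pollack \cite{GMP} to completely split primes in nonabelian fields. Cho, Lemke Oliver, and Zaman extended it to all cycle types. Their bound for all classes of $S_n$ draws on both lines, since classes with many short cycles are handled by \cite{TZ17}.

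Far stronger statements appeared as preprints in 2026. The zero-free half-plane of OpenAI \cite{OpenAI-QRH} was extended to all Dedekind zeta functions by Cureton and Thorner \cite{CT}; see also Liu \cite{Liu}, and Frei, Sofos, and Widmer \cite{FSW} for the resulting Chebotarev theorem. The extended Riemann hypothesis has also been announced; see for instance \cite{ERH}. These results give $\alpha=0$, so we claim no record for our exponents, and we use none of these results. Our contribution is a proof of Theorems~\ref{thm:cycle}--\ref{thm:Sn-uniform} in a few pages from tools available in 1974.

\subsection{The approach}

The method of \cite{CLOZ} compares the coefficient sums of two Artin $L$-functions $L(s,\Psi_+)$ and $L(s,\Psi_-)$, where $\Psi_+-\Psi_-$ is supported on $C$. Both must be holomorphic away from $s=1$, and each constituent of $\Psi_\pm$ contributes to the conductor as many times as it occurs. For $C=\{1\}$, the character $\Psi_+$ must contain the regular character, so the exponent cannot fall below $1/2$.

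We instead write a class function supported on $C$ as $\sum_jc_j\Ind\,\chi_j$, with $\chi_j$ linear characters of subgroups, and consider
\begin{equation}\label{eqn:idea}
\Big(-\sum_jc_j\frac{L'}{L}(s,\chi_j)\Big)\prod_jL(s,\chi_j).
\end{equation}
The first factor is essentially a sum over the desired primes. Its poles are simple whatever the $c_j$ may be, so the second factor cancels all of them except the one at $s=1$. Thus each $L$-function is paid for only once, and the $c_j$ can be arbitrary complex numbers. What remains is linear algebra: one needs a few characters, induced from large subgroups, whose span contains a suitable function. For $S_n$, these come from expanding a determinant along its first row.

This removes from the proof the bound of \cite{TZ17} and the optimization that combines it with the other method. It also removes the sifting by Euler products, the ``offset'' characters that make $L(s,\Psi_\pm)$ holomorphic, and the residue bounds for Artin $L$-functions in \cite{CLOZ-BS}, which themselves rest on a uniform Chebotarev theorem.

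For one $L$-function, \eqref{eqn:idea} is the identity $\Lambda*1=\log$ used by Chebyshev and Mertens. Playing a residue against an upper bound in the critical strip is the Vinogradov--Linnik strategy. The class function in Section~\ref{sec:class-function} and the exterior powers in Section~\ref{subsec:cycles} are taken from \cite{CLOZ}, and we prove what we need about them. We have not found the use of \eqref{eqn:idea} for least primes, or Lemma~\ref{lem:spanning}, in the literature.

\subsection{Results for general groups}

Theorem~\ref{thm:cycle} is a consequence of the following finer statement, which is \cite[Theorem 2.1]{CLOZ}.

\begin{theorem}\label{thm:rational}
Let $K/k$ be Galois with group $G$, let $g\in G$ have order $\ell$, and let $C$ be the set of conjugates of generators of $\langle g\rangle$. For every $\epsilon>0$, some good prime $\kp$ has $\Frob_\kp\in C$ and
\[
\N\kp\ll_{d,\epsilon}D^{\frac{2^{\omega(\ell)-1}}{\ell}+\epsilon}.
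\]
The constant is effective when $\epsilon>2/d$. It is effective for all $\epsilon$ when $k$ has no quadratic subfield and no linear character of $G$ of order $2$ is trivial at $g$.
\end{theorem}

The paper \cite{CLOZ} also contains conditional results and sharper exponents for particular groups, many found by computer. We do not revisit those.

\subsection{Organization}

Section~\ref{sec:prelim} recalls the classical inputs, and Section~\ref{sec:approach} contains the analytic argument. Sections~\ref{sec:class-function} and~\ref{sec:symmetric} choose the characters. This proves all the bounds, and all the effectivity claims except for two special cases, which are settled in Section~\ref{sec:effective}.

\section{Preliminaries on Artin $L$-functions}\label{sec:prelim}

We may assume $K\neq\Q$, so that $d\geq2$ and $D\geq3$. We write $\sigma=\Re(s)$, and $\eta\in(0,\frac1{10})$ is a parameter that may be taken arbitrarily small. Implied constants may depend on $d$ and $\eta$, and are effective unless they come from Lemma~\ref{lem:siegel}.

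\subsection{Conductors}

A character $\theta$ of a subgroup $H\leq G$ has an Artin $L$-function $L(s,\theta)$ and an Artin conductor $\mathfrak f_\theta$, both relative to $K/K^H$. Put $q(\theta)=|\Disc(K^H)|^{\theta(1)}\N\mathfrak f_\theta$. Both $L(s,\theta)$ and $q(\theta)$ turn sums of characters into products and are unchanged by induction. For the regular character of $H$ they equal $\zeta_K(s)$ and $D$. See \cite[VII, \S\S10--11]{Neukirch}.

The first bound below is known \cite[Lemma 5.7]{CLOZ}; the second has the same proof.

\begin{lemma}\label{lem:conductor}
We have $q(\theta)\leq D^{2\theta(1)/|H|}$. If $\sum_{g\in I}\theta(g)\geq\theta(1)$ for every subgroup $I\leq H$, for instance if $\theta\geq0$, then $q(\theta)\leq D^{\theta(1)/|H|}$.
\end{lemma}

\begin{proof}
Put $w_\theta(I)=|I|\theta(1)-\sum_{g\in I}\theta(g)$. A prime with ramification groups $I_0,I_1,\dots$ divides $\mathfrak f_\theta$ to the power $|I_0|^{-1}\sum_iw_\theta(I_i)$. For the regular character, $w(I)=(|I|-1)|H|$. In general, $w_\theta(I)=0$ if $I$ is trivial, and $w_\theta(I)\leq|I|\theta(1)\leq2(|I|-1)\theta(1)$ otherwise. Under the extra hypothesis, $w_\theta(I)\leq(|I|-1)\theta(1)$. Comparison with the regular character gives both claims.
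\end{proof}

\subsection{Convexity and residues}

A \emph{pair} $(H,\chi)$ in $G$ consists of a subgroup $H$ and a linear character $\chi$ of $H$. By class field theory, $L(s,\chi)$ is a primitive Hecke $L$-function. Hence the function
\[
Z_\chi(s)=\begin{cases}(s-1)L(s,\chi)&\text{if $\chi$ is trivial,}\\ L(s,\chi)&\text{otherwise}\end{cases}
\]
is entire. The convexity bound \cite[Theorems 4 and 5]{Rademacher} and Cauchy's estimate give
\begin{equation}\label{eqn:convexity}
Z_\chi(s),\ Z_\chi'(s),\ Z_\chi''(s)\ll q(\chi)^{\max\{0,1-\sigma\}/2}D^\eta(1+|s|)^{d+1}\qquad(\sigma\geq0).
\end{equation}

Let $\kappa_E$ be the residue of $\zeta_E(s)$ at $s=1$. The next lemma is the Brauer--Siegel theorem in fixed degree \cite{Brauer}, together with Stark's effective version \cite[Theorem 1 and Lemmas 4, 8]{Stark}. In stating it, we use that the root discriminant of a subfield of $K$ is at most $D^{1/d}$.

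\begin{lemma}[Brauer--Siegel, Stark]\label{lem:siegel}
For every subfield $E\subseteq K$ and every $\delta>0$, we have $\kappa_E\gg_{d,\delta}D^{-\delta}$. The constant is effective if $\delta\geq1/d$ or if $E$ has no quadratic subfield.
\end{lemma}

Let $E$ be the field fixed by the commutator subgroup of $H$. Then $\kappa_E$ is the product of $Z_\chi(1)$ over all linear characters $\chi$ of $H$. Bounding unwanted factors by \eqref{eqn:convexity}, we find for any set $X$ of linear characters of $H$ that
\begin{equation}\label{eqn:lower}
\prod_{\chi\in X}|Z_\chi(1)|\gg\kappa_ED^{-\eta}.
\end{equation}

\section{The general approach}\label{sec:approach}

\begin{theorem}\label{thm:general}
Let $C\subseteq G$ be closed under conjugation. Let $(H_1,\chi_1),\dots,(H_r,\chi_r)$ be distinct pairs in $G$, involving $\nu$ distinct subgroups, and put $Q=\prod_jq(\chi_j)$. Suppose that some complex linear combination
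\[
\Delta=\sum_{j=1}^rc_j\,\Ind_{H_j}^G\chi_j
\]
vanishes outside $C$ and has nonzero mean on $G$. Then, for every $\epsilon>0$, some good prime $\kp$ has $\Frob_\kp\in C$ and
\[
\N\kp\ll_{d,\epsilon}Q^{1/2}D^\epsilon.
\]
The constant is effective if $\epsilon>2\nu/d$ or if $K$ has no quadratic subfield.
\end{theorem}

\begin{proof}
Scale $\Delta$ to have mean $1$. For given $d$ there are finitely many possibilities for $G$, $C$, and the pairs, and for each we may fix the $c_j$ by solving linear equations. Thus $r\ll1$ and $c_j\ll1$. Let $x\geq1$, and suppose that no good prime of norm at most $x$ has Frobenius in $C$. Then the series
\[
P(s)=\sum_{\kp\text{ good}}\frac{\Delta(\Frob_\kp)\log\N\kp}{\N\kp^{s}}
\]
is supported on norms greater than $x$, and so
\begin{equation}\label{eqn:gap}
x^{s-1}P(s)\ll x\qquad(\sigma\geq2).
\end{equation}

The coefficient of $a^{-s}$ in $-\frac{L'}{L}(s,\chi_j)$ is $O(\Lambda(a))$. When $a$ is a prime $p\nmid D$, it equals $\sum_{\N\kp=p}(\Ind_{H_j}^G\chi_j)(\Frob_\kp)\log p$. Therefore
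\[
P(s)=-\sum_jc_j\frac{L'}{L}(s,\chi_j)+R(s),
\]
where $R$ has coefficients $O(\Lambda(a))$ supported on the primes dividing $D$ and on proper prime powers. In the half-plane $\Omega=\{\sigma\geq\frac12+\eta\}$, the series $R$ converges absolutely and is $O(\log D)$.

We now clear denominators. Write $Z_j=Z_{\chi_j}$ and $Z=Z_1\cdots Z_r$. By Frobenius reciprocity, the sum of the $c_j$ with $\chi_j$ trivial is the mean of $\Delta$, namely $1$. Hence $P=\frac1{s-1}-\sum_jc_jZ_j'/Z_j+R$, and
\begin{equation}\label{eqn:cleared}
(s-1)PZ=Z+(s-1)\Big(RZ-\sum_jc_jZ_j'\prod_{i\neq j}Z_i\Big).
\end{equation}
The right side is holomorphic on $\Omega$ and equals $Z(1)$ at $s=1$. By \eqref{eqn:convexity}, it is $O(Q^{1/4}D^\eta|s|^{B-1})$ on $\Omega$, where $B=r(d+1)+2$.

Consider the holomorphic function
\[
\Phi(s)=x^{s-1}s^{-B}(s-1)P(s)Z(s)\qquad(s\in\Omega).
\]
It tends to $0$ as $|s|\to\infty$ in $\Omega$. For $\sigma\leq2$ this follows from the bound just given, and for $\sigma\geq2$ from \eqref{eqn:gap} and \eqref{eqn:convexity}. By the maximum principle, $|\Phi|$ attains its maximum $M$ on the line $\sigma=\frac12+\eta$. Consequently,
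\begin{equation}\label{eqn:key}
|Z(1)|=|\Phi(1)|\leq M\ll Q^{1/4}D^\eta x^{\eta-1/2}.
\end{equation}

On the other hand, \eqref{eqn:lower} and Lemma~\ref{lem:siegel}, applied to each of the $\nu$ subgroups, give $|Z(1)|\gg_\delta D^{-\nu\delta-\eta}$ for $0<\delta<1$. Since $Q\leq D^{2r}$, it follows that
\[
x\ll_\delta Q^{1/2}D^{2\nu\delta+O_d(\eta)}.
\]
Taking $\delta=\eta$ small proves the bound, effectively if $K$ has no quadratic subfield. If $\epsilon>2\nu/d$, we may take $\delta=1/d$ instead, and the constant is again effective.
\end{proof}

\section{The class function for cyclic subgroups}\label{sec:class-function}

\begin{proof}[Proof of Theorems~\ref{thm:cycle} and~\ref{thm:rational}]
Let $H=\langle g\rangle$ have order $\ell$. For each prime $p\mid\ell$, choose a character $\xi_p$ of $H$ of order $p$. For each set $S$ of primes dividing $\ell$, put $\xi_S=\prod_{p\in S}\xi_p$. We apply Theorem~\ref{thm:general} to the $2^{\omega(\ell)}$ pairs $(H,\xi_S)$, for which $\nu=1$, and to the function
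\[
\Delta=\Ind_H^G\prod_{p\mid\ell}(1-\xi_p)=\sum_S(-1)^{|S|}\,\Ind_H^G\xi_S
\]
of \cite[Lemma 5.1]{CLOZ}. An element that does not generate $H$ lies in the kernel of some $\xi_p$, so $\Delta$ vanishes outside $C$. Its mean is $1$, as only $\xi_\emptyset$ is trivial.

Here $Q=q(\theta)$ with $\theta=\sum_S\xi_S$. If $I\leq H$ and no prime in $S$ divides $|I|$, then $\xi_S$ is trivial on $I$. Thus
\[
\sum_{h\in I}\theta(h)\geq|I|\,2^{\omega(\ell)-\omega(|I|)}\geq2^{\omega(\ell)}=\theta(1),
\]
and Lemma~\ref{lem:conductor} gives $Q^{1/2}\leq D^{2^{\omega(\ell)-1}/\ell}$. This proves the bound in Theorem~\ref{thm:rational}, effectively if $\epsilon>2/d$ or $K$ has no quadratic subfield. The last sentence of that theorem is proved in Section~\ref{subsec:exceptional}.

For Theorem~\ref{thm:cycle}, take $g$ of cycle type $\lambda$. It has order $\ell$, and every element of $C$ has cycle type $\lambda$. A quadratic subfield of $K$ either lies in $k$ or generates a quadratic extension of $k$. So none exists if $[k:\Q]$ is odd and $G$ has no linear character of order $2$. This completes the proof of Theorem~\ref{thm:cycle}.
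\end{proof}

\begin{remark}
The characters of $\langle g\rangle$ span all functions on $\langle g\rangle$, and the product of their conductors is $D$. Theorem~\ref{thm:general} therefore also gives the Linnik exponent $1/2$ for each single conjugacy class of any group. The method of \cite{CLOZ} cannot separate classes that generate conjugate cyclic subgroups.
\end{remark}

\section{Results for symmetric groups}\label{sec:symmetric}

\subsection{Characters detecting cycles, and the proof of Theorem~\ref{thm:Sn-class}}\label{subsec:cycles}

\begin{lemma}\label{lem:one-cycle}
For each $\ell\geq2$ there are a group $G_\ell\leq S_\ell$ and a set of pairs in $G_\ell$, involving at most $\ell-1$ subgroups, whose inductions to $G_\ell$ have the following properties.
\begin{enumerate}
\item Some linear combination $\Delta_\ell$ of them is supported on $\ell$-cycles and has nonzero mean.
\item Their sum $\theta_\ell$ is nonnegative, and $\theta_\ell(1)/|G_\ell|=\min\{1,2^\ell/\ell!\}$.
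\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\leq3$, let $G_\ell$ be generated by an $\ell$-cycle, and use all its linear characters.

For $\ell\geq4$, let $G_\ell=S_\ell$. For $0\leq j\leq\ell$, let $\psi_j$ be the character of $\bigwedge^j\mathbb C^\ell$. The wedges of standard basis vectors show that $\psi_j$ is induced from the linear character $\sgn\times\mathbf 1$ of $S_j\times S_{\ell-j}$. The same subgroup serves for $j$ and $\ell-j$, so $\lfloor\ell/2\rfloor+1\leq\ell-1$ subgroups suffice. We have
\[
\sum_{j=0}^\ell(-t)^j\psi_j(g)=\det(1-tg\mid\mathbb C^\ell)=\prod_{c}(1-t^{|c|}),
\]
where $c$ runs over all cycles of $g$, including fixed points. The derivative at $t=1$ is $-\ell$ if $g$ is an $\ell$-cycle and $0$ otherwise, which gives (1). Setting $t=-1$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sn-class}]
Let $H=G_{\ell_1}\times\dots\times G_{\ell_m}\leq S_n$. Use all direct products of pairs from Lemma~\ref{lem:one-cycle}, one from each factor. The span of their inductions to $S_n$ contains $\Ind_H^{S_n}(\Delta_{\ell_1}\times\dots\times\Delta_{\ell_m})$, which is supported on $C$ and has nonzero mean. By Lemma~\ref{lem:conductor},
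\[
Q=q(\theta_{\ell_1}\times\dots\times\theta_{\ell_m})\leq D^{2\alpha},
\]
so Theorem~\ref{thm:general} gives the bound. Since $\nu\leq\prod_i(\ell_i-1)$, it also gives the range of effectivity when $m\geq1$. The range for $m=0$ is checked in Section~\ref{subsec:identity}.
\end{proof}

\subsection{A spanning set from large subgroups, and the proof of Theorem~\ref{thm:Sn-uniform}}

Let $a_n$ be the least value of $\sum_j1/|H_j|$ over all sets of pairs $(H_j,\chi_j)$ in $S_n$ whose inductions span the class functions on $S_n$. Thus $a_0=a_1=1$.

\begin{lemma}\label{lem:spanning}
For $n\geq1$, we have $a_n<e^n/\sqrt{n!}$.
\end{lemma}

\begin{proof}
For class functions $\phi$ on $S_i$ and $\psi$ on $S_j$, write $\phi\circ\psi=\Ind_{S_i\times S_j}^{S_{i+j}}(\phi\times\psi)$. Let $\mathbf 1_j$ and $\sgn_j$ be the trivial and sign characters of $S_j$, taken to be $0$ for $j<0$. The Jacobi--Trudi formulas \cite[I, (3.4), (3.5), and \S7]{Macdonald} express the irreducible character attached to a partition $\lambda$ of $n$ as
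\[
\chi^\lambda=\det(\mathbf 1_{\lambda_u-u+v})_{u,v}=\det(\sgn_{\lambda'_u-u+v})_{u,v},
\]
where $\lambda'$ is the conjugate partition and products are taken with $\circ$.

Let $n\geq2$ and $J=\lceil\sqrt n\,\rceil\geq2$. Since $\lambda_1\lambda_1'\geq n$, one of $\lambda_1$ and $\lambda_1'$ is at least $J$. Expand the corresponding determinant along its first row. This writes $\chi^\lambda$ as a sum of terms $\mathbf 1_j\circ\psi$ or $\sgn_j\circ\psi$, with $J\leq j\leq n$ and $\psi$ a class function on $S_{n-j}$. So the pairs
\[
(S_j\times H,\ \mathbf 1_j\times\chi)\quad\text{and}\quad(S_j\times H,\ \sgn_j\times\chi)\qquad(J\leq j\leq n),
\]
with $(H,\chi)$ running over an optimal set for $S_{n-j}$, form a spanning set for $S_n$. By induction and the inequality $n!/(n-j)!\leq J^{2j}$,
\[
a_n\leq\sum_{j=J}^n\frac{2a_{n-j}}{j!}\leq\frac{e^n}{\sqrt{n!}}\sum_{j\geq J}\frac{2(J/e)^j}{j!}.
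\]
By Stirling's formula, the first term of the last sum is at most $2/\sqrt{2\pi J}\leq1/\sqrt\pi$. Each later term is at most $1/e$ times the one before. The sum is therefore at most $\pi^{-1/2}(1-1/e)^{-1}<0.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sn-uniform}]
Apply Theorem~\ref{thm:general} to a set of pairs attaining $a_n$, with $\Delta$ the indicator function of $C$. Lemma~\ref{lem:conductor} gives $Q^{1/2}\leq D^{a_n}$, and by Lemma~\ref{lem:spanning} we may take $\epsilon=e^n/\sqrt{n!}-a_n$. Since $\nu/d\leq\nu/n!\leq a_n$, the choice $\epsilon=2e^n/\sqrt{n!}$ gives an effective constant.
\end{proof}

\section{Two remaining cases of effectivity}\label{sec:effective}

The recent exclusion of Landau--Siegel zeros \cite{OpenAI-Siegel}, in the effective form \cite[Corollary 2]{Granville}, combines with \cite[Lemmas 4 and 8]{Stark} to make Lemma~\ref{lem:siegel} effective for every $\delta$. All constants above then become effective, and a reader who grants this can stop here. We give classical arguments for the two remaining cases so that nothing depends on that result.

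\subsection{The last sentence of Theorem~\ref{thm:rational}}\label{subsec:exceptional}

We use the following facts from \cite[Lemmas 3, 4, and 8]{Stark}, in which the constants are effective. For $E\subseteq K$, the function $\zeta_E$ has at most one zero in $[1-(4\,d!\log D)^{-1},1)$, counted with multiplicity. If it has none, then $\kappa_E\gg1/\log D$. If it has a zero $\beta$ there, then $\kappa_E\gg1-\beta$ and $E$ has a quadratic subfield.

Keep the notation of Sections~\ref{sec:approach} and~\ref{sec:class-function}. By \eqref{eqn:key}, it suffices to show effectively that $M\gg D^{-3\eta}$. We know from \eqref{eqn:lower} that $M\geq|Z(1)|\gg\kappa_KD^{-\eta}$, so we may assume that $\zeta_K$ has a zero $\beta$ as above. Put $w=Z(1)/(1-\beta)$. Then
\begin{equation}\label{eqn:w}
|w|\gg D^{-\eta},\qquad 1-\beta\leq M/|w|\ll MD^\eta.
\end{equation}

As $\beta$ is real and simple, it is a zero of $L(s,\chi)$ for exactly one character $\chi$ of $H=\langle g\rangle$, and this $\chi$ is real. The hypothesis implies that $K^H$ has no quadratic subfield, so $\chi$ is nontrivial. Thus $\chi=\xi_2$, whose coefficient in $\Delta$ is $-1$. Now \eqref{eqn:cleared} gives $\Phi(\beta)=-(1-\beta)uZ'(\beta)$, where $u=x^{\beta-1}\beta^{-B}>0$. Cauchy's estimate gives $\Phi'\ll M$ on $[\beta,1]$, whence
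\[
w+uZ'(\beta)=\frac{\Phi(1)-\Phi(\beta)}{1-\beta}\ll M.
\]
Since $Z(\beta)=0$, Taylor's theorem and \eqref{eqn:convexity} give $Z'(\beta)=w+O((1-\beta)D^\eta)$. Substituting this and dividing by $1+u$, we obtain $w\ll M+(1-\beta)D^\eta$. With \eqref{eqn:w}, this yields $M\gg D^{-3\eta}$. \qed

\subsection{The identity class in Theorem~\ref{thm:Sn-class}}\label{subsec:identity}

For $m=0$, the stated range is $\epsilon>1/d$, while Section~\ref{subsec:cycles} gives $\epsilon>2/d$. The gap is closed by counting ideals, as in \cite{GMP}.

Suppose that no good prime of norm at most $x$ splits completely. If an ideal of $K$ has norm at most $x$, its norm is then a divisor of $D$ times a powerful number. There are $O(x^{1/2}(Dx)^\eta)$ such ideals. Moving the contour to $\sigma=\eta$ and using \eqref{eqn:convexity}, we also have
\[
\sum_{\N\mathfrak a\leq x}\frac{\log^{d+2}(x/\N\mathfrak a)}{(d+2)!}
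=\frac1{2\pi i}\int_{(2)}\zeta_K(s)\frac{x^s}{s^{d+3}}\,ds
=\kappa_Kx+O\big(D^{1/2}(Dx)^\eta\big).
\]
Lemma~\ref{lem:siegel} now gives $xD^{-1/d}\ll(x^{1/2}+D^{1/2})(Dx)^{2\eta}$ effectively. As $\frac2d\leq\frac12+\frac1d$, it follows that $x\ll D^{1/2+1/d+O(\eta)}$. \qed

\end{document}
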